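\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bbm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eins}{\mathbbm{1}}
\newcommand{\qed}{\ensuremath{\hfill\Box}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{Exponentially Violated Bell Inequalities for All Pure
Multi-qubit States\\ with Extensive Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an exponential violation of local realism requires
neither a graph structure nor stabilizing operators. For every $q>0$
there are a constant $c>0$ and a finite set of spin measurements such
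that every pure $n$-qubit state with average one-qubit tangle at least
$q$ violates a Bell inequality with these measurements by a factor of
at least $e^{cn}$. The condition on the tangle is also necessary if the
exponential violation is to survive small perturbations of the state.
For states with maximally mixed qubits we give an explicit rate. For
graph states without isolated vertices, two settings per qubit are
enough. The inequalities are built recursively, one qubit at a time.
\end{abstract}

\maketitle

\section{Introduction}

Bell inequalities \cite{Bell} separate quantum correlations from those
of local hidden variable (LHV) models. Two kinds of results are known
for pure states of many qubits. Every entangled pure state violates some
Bell inequality \cite{Gisin}, but the violation guaranteed in this way
does not grow with the number of qubits. Certain special states, first
of all the Greenberger-Horne-Zeilinger (GHZ) states, violate one by an
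exponentially large factor \cite{MABK}.

Graph states are the main source of results of the second kind.
Following Ref.~\cite{early}, T\'oth, G\"uhne and Briegel \cite{TGB}
proved that each nontrivial graph state violates a two-setting
inequality by a factor of two, and they obtained exponential violations
for some families of graphs. Better rates and further families were
found later, among them cluster and tree states \cite{GC,Zhao} and
symmetric hypergraph states \cite{GBG}. Such violations have been
proposed as benchmarks for quantum computers \cite{BGC}. All these
constructions rely on the algebraic structure of the state.

In this paper we prove that no such structure is needed. It is enough
that the single qubits are not almost pure. Let $Q$ be the Meyer-Wallach
measure \cite{MW}, that is, the average tangle between one qubit and the
rest. Our main result, Theorem 2, says that every pure state with
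$Q\ge q>0$ violates a Bell inequality by a factor $e^{cn}$, where $c$ and
the measurement settings depend only on $q$. Connected graph states
have $Q=1$.

The plan is the following. Sec.~II fixes the notation and describes the
recursion. Sec.~III analyzes one step of it, and Sec.~IV composes the
steps. Sec.~V proves the main result, and Sec.~VI proves its converse.
Sec.~VII returns to two settings and graph states. Sec.~VIII compares
the results with earlier ones.

\section{Definitions and notations}

We write $\vec\sigma=(X,Y,Z)$ for the Pauli matrices, and $\psi_A$ for
the reduced state of $\ket\psi$ on a set $A$ of qubits. A qubit state
$\rho$ with Bloch vector $\vec r_\rho$ has
$\tau(\rho):=1-|\vec r_\rho|^2$. For a pure state of $n$ qubits,
\be
Q(\psi):=\frac1n\sum_{i=1}^n\tau(\psi_i).
\ee
The Schatten norms are $\|\cdot\|_p$, the von Neumann entropy $S$ uses
natural logarithms, and $\E$ denotes an average.

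Each party measures spin observables $\vec v\cdot\vec\sigma$ with
$|\vec v|=1$. A Bell expression $\BB$ is a finite linear combination of
products which contain, for each qubit, one such observable or $\eins$.
We use the same symbol for the corresponding operator. A deterministic
LHV model replaces every observable by a sign. As in Ref.~\cite{TGB},
$\CC(\BB)$ is the largest modulus of $\BB$ in these models. For any
operator $H$ on $n$ qubits we set
\be
\VV(H):=\sup\{|\Tr(\BB H)|:\ \CC(\BB)\le1\},
\ee
and $\VV(H)=|H|$ for $n=0$. Thus
$\VV(\psi):=\VV(\ket\psi\bra\psi)$ is the largest factor by which $\psi$
violates a Bell inequality with spin measurements. We write $\VV_M$ if
all directions must belong to a set $M$.

We allow complex coefficients. For Hermitian $H$ this changes nothing,
since one can multiply $\BB$ by a phase and keep the real parts of the
coefficients. Note that $\VV$ is a seminorm which is at most $1$ on
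product states.

A {\it branching} is a finite list $(F_j)$ of real one-qubit Bell
expressions whose moduli add up to at most $1$ in every deterministic
model. There are two elementary examples,
\be
\Big(\frac{\eins+O}{2},\frac{\eins-O}{2}\Big),\qquad
\Big(\frac{O+O'}{2},\frac{O-O'}{2}\Big).
\label{elem}
\ee
For instance, $O,O'=(X\pm Z)/\sqrt2$ gives $(X/\sqrt2,Z/\sqrt2)$.
Attaching $X$ and $Z$ on a second qubit gives the
Clauser-Horne-Shimony-Holt (CHSH) expression. The next lemma is the
general form of this step, which goes back to Refs.~\cite{MABK,LPZB}.

\medskip\noindent
{\bf Lemma 1.} (a) Let $h(F):=\Tr_1[(F\otimes\eins)H]$. For every
branching,
\be
\VV(H)\ge\sum_j\VV(h(F_j)).
\label{rec}
\ee
(b) If the convex hull of $M\cup(-M)$ contains the ball of radius
$\eta\le1$, then $\VV_M(H)\ge\eta^n\VV(H)$.
\\
{\it Proof.} (a) If $\CC(\BB_j)\le1$ for all $j$, then
$\CC(\sum_jF_j\otimes\BB_j)\le1$. Choose $\BB_j$ such that
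$\Tr[\BB_jh(F_j)]$ is close to $\VV(h(F_j))$.

(b) Regard the identity of each qubit as one more variable. Then $\BB$
is linear in the variables of each qubit. By sign symmetry and convexity,
$|\BB|\le\CC(\BB)$ whenever all variables lie in $[-1,1]$. Replace
$\eins$ by $\eta\eins$, and replace each $\vec v\cdot\vec\sigma$ by a
convex combination of signed observables from $M$ that equals
$\eta\,\vec v\cdot\vec\sigma$. This does not increase $\CC$, and it
multiplies the operator by $\eta^n$. \qed

\section{Branchings associated with a single qubit}

Let $\MM$ be the space of $2\times2$ matrices with the Hilbert-Schmidt
inner product. For a linear map $h$ from $\MM$ to a Hilbert space define
\be
\Pi(h):=\sup\sum_j|h(F_j)|,
\ee
where the supremum runs over all branchings. This is an instance of the
absolutely summing norm \cite{DJT}.

We use one published, computer-assisted bound on the Grothendieck
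constant of order three \cite{DBV}. There are a finite real matrix
$(m_{ij})$ and unit vectors $\vec a_i,\vec b_j\in\mathbb R^3$ such that
\be
\max_{x_i=\pm1}\sum_j\Big|\sum_im_{ij}x_i\Big|=1,\quad
\sum_{ij}m_{ij}\,\vec a_i\cdot\vec b_j\ge1.435 .
\label{KG}
\ee

\noindent
{\bf Lemma 2.} Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the
eigenvalues of the quadratic form $|h(\vec v\cdot\vec\sigma)|^2$ on
$\mathbb R^3$, and let $\Lambda$ be their sum. Then
\begin{eqnarray}
\Pi(h)^2&\ge&\tfrac12\big(|h(\eins)|^2+\Lambda\big)=\|h\|_2^2,
\label{base}\\
\Pi(h)&\ge&1.435\,
\big(\sqrt{\lambda_1}+\sqrt{\lambda_2}+\sqrt{\lambda_3}\big)/3,
\label{groth}\\
\Pi(h)^2&\ge&0.685\,\Lambda .
\label{full}
\end{eqnarray}
{\it Proof.} Let $\vec e_1,\vec e_2$ be the first two eigenvectors. Take
the second branching in Eq.~(\ref{elem}) with the directions
$\cos\theta\,\vec e_1\pm\sin\theta\,\vec e_2$. Optimizing $\theta$, as in
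Ref.~\cite{HHH}, gives
\be
\Pi(h)^2\ge\lambda_1+\lambda_2 .
\label{chsh}
\ee
The plane of $\vec e_1,\vec e_2$ contains a direction whose observable $O$
satisfies $\mathrm{Re}\langle h(\eins),h(O)\rangle=0$. The first branching
then gives $\Pi(h)^2\ge|h(\eins)|^2+\lambda_2$. The average of the two
bounds implies Eq.~(\ref{base}).

Write $|h(\vec v\cdot\vec\sigma)|=|D\vec v|$ with a real matrix $D\ge0$.
For each rotation $R$, the expressions
$F_j=\sum_im_{ij}(R\vec a_i)\cdot\vec\sigma$ form a branching. Hence
$\Pi(h)\ge\sum_{ij}m_{ij}\,\vec b_j\cdot R^TDR\,\vec a_i$. The Haar average
of $R^TDR$ is $(\Tr D/3)\eins$, which proves Eq.~(\ref{groth}).

For Eq.~(\ref{full}), scale to $\Lambda=3$. If $\lambda_3\le0.945$, use
Eq.~(\ref{chsh}). Otherwise concavity gives
$\sum_k\sqrt{\lambda_k}\ge2\sqrt{0.945}+\sqrt{1.11}>2.9977$, and
Eq.~(\ref{groth}) yields $\Pi(h)^2>2.055$. \qed

\medskip
Eq.~(\ref{base}) says that a step of the recursion need never lose
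Hilbert-Schmidt norm. We now give two situations in which it gains.

\medskip\noindent
{\bf Lemma 3.} Let $\rho,\rho'$ be qubit states and
$h(F)=\sqrt{\rho'}F\sqrt\rho$, so that $\|h\|_2=1$. Then $\Pi(h)>1$ if
(i) $\rho$ and $\rho'$ are different pure states, or (ii) $\rho=\rho'$ is
mixed.
\\
{\it Proof.} In case (i), choose the axes such that the Bloch vectors
are $(\pm\sin\theta,0,\cos\theta)$ with $0<\theta\le\pi/2$. Then
$|h(Z)|=1$ and $|h(Y)|=\sin\theta$, so Eq.~(\ref{chsh}) gives
$\Pi(h)^2\ge1+\sin^2\theta$.

In case (ii), let $\rho=\mathrm{diag}(1-p,p)$ with $0<p\le1/2$, and put
$s=\sqrt{2p(1-p)}$. The vectors $h(X),h(Y),h(Z)$ are orthogonal, with
lengths $s$, $s$ and $\sqrt{1-s^2}\ge s$. We treat three ranges of $p$.

{\it The range $p\le0.27$.} Let $O_1,O_2,O_3$ be spin observables in the
$xy$ plane at angles of $120^\circ$. Consider the seven expressions
\be
\frac{\eins+Z+O_j-O_k}{12}\quad(j\ne k),\qquad\frac{\eins-Z}{6}.
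\ee
If a model sets $Z=1$, the first six are nonnegative with sum $1$, and
the last vanishes. If it sets $Z=-1$, at most four of the first six are
nonzero, each with modulus $1/6$, and the last equals $1/3$. So this is
a branching, and
\be
\Pi(h)\ge\sqrt{1-p/2-p^2/2}+p/3 .
\ee
The right-hand side exceeds $1$ for $0<p<3/11$.

{\it The range $p\ge0.36$.} Eq.~(\ref{groth}) gives
$\Pi(h)\ge1.435\,(2s+\sqrt{1-s^2})/3$. This increases with $p$, and it
exceeds $1.0006$ at $p=0.36$.

{\it The range $0.27\le p\le0.36$.} We adapt the inequality of V\'ertesi
\cite{Vertesi}, using the identity as one of the settings. Let
$\vec v,\vec v'$ be independent and uniform on a finite set of unit
vectors. Let $O$ equal $\eins$ with probability $1/4$ and
$\vec v\cdot\vec\sigma$ otherwise, and let $O'$ be an independent copy of
$O$. Let $O_{vv'}=-O_{v'v}$ be the spin observable along $\vec v-\vec v'$,
with $O_{vv}=0$. Consider all expressions
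\be
(O-O')/2,\qquad F_v:=\E O+\E_{v'}O_{vv'},
\ee
each multiplied by its probability.

Suppose that a model gives $\E O$ the value $x$. The moduli in the first
group then add up to $(1-x^2)/2$. Let $b_v=\pm1$ be the sign of $F_v$, and
let $y=\E b_v$. The moduli in the second group add up to
\[
xy+\tfrac12\E[(b_v-b_{v'})O_{vv'}]
\le xy+\frac{1-y^2}{2}\le\frac{1+x^2}{2}.
\]
Thus we have a branching.

To bound its value, let $\ell=\E|\vec v-\vec v'|$. For the first group we
have $|h((\vec v-\vec v')\cdot\vec\sigma)|\ge s|\vec v-\vec v'|$. Also
$|h(\eins-\vec v\cdot\vec\sigma)|=1-(1-2p)v_z$, since this matrix is
positive and of rank one. For the second group, put
$U=\mathrm{diag}(40,-9)/41$ and use the unit vectors
$W_v=(v_xX+v_yY)/\sqrt2+v_zU$ of $\MM$. In the present range
$\langle U,h(Z)\rangle=(40-31p)/41\ge s$. Therefore
$\langle W_v-W_{v'},h(O_{vv'})\rangle\ge s|\vec v-\vec v'|$, and
\[
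\E|h(F_v)|\ge\E\langle W_v,h(F_v)\rangle
\ge\langle\E W_v,h(\E O)\rangle+\frac{s\ell}{2}.
\]
Now let the distribution of $\vec v$ tend to the uniform distribution on
the cap $v_z\ge2/3$. In the limit $\E W_v=5U/6$ and
$\E O=\mathrm{diag}(7,-3)/8$. Adding the two groups gives
\be
\Pi(h)\ge\frac{5(280-253p)}{1968}+\frac{1+10p}{32}+\frac{25}{32}s\ell .
\label{mid}
\ee

It remains to bound $\ell$ for the cap. Let $\mu_l=\E P_l(v_z)$, where
$P_l$ is the Legendre polynomial. The Legendre series of $\sqrt{2-2x}$ and
the addition theorem give
\be
\ell=\frac43-\sum_{l\ge1}\frac{4\mu_l^2}{(2l-1)(2l+3)} .
\ee
Here $\mu_1,\dots,\mu_4$ are $\frac56,\frac59,\frac{55}{216},\frac5{324}$,
so the first four terms add up to less than $0.6202$. The cap covers one
sixth of the sphere, so Parseval's identity reads
$\sum_{l\ge0}(2l+1)\mu_l^2=6$. This leaves
$\sum_{l\ge5}(2l+1)\mu_l^2<0.92$. The remaining terms thus add up to less
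than $4\cdot0.92/(9\cdot11\cdot13)<0.0029$, and $\ell>0.71$.

With $\ell=0.71$, the right-hand side of Eq.~(\ref{mid}) exceeds $1.0017$
at $p=0.27$ and $1.0002$ at $p=0.36$. It is concave in $p$, so it exceeds
$1$ in between. \qed

\section{Composite Bell inequalities}

We compose the steps in two ways. The first uses a weighted sum of
squared correlations. Let $P$ run over the products of $\eins,X,Y,Z$, and
let $|P|$ count the factors different from $\eins$.

\medskip\noindent
{\bf Lemma 4.} Suppose that $w,t>0$ and that
$\Pi(h)^2\ge w|h(\eins)|^2+t\Lambda$ for all $h$. Then for all $H$,
\be
\VV(H)^2\ge\sum_Pw^{n-|P|}t^{|P|}\,|\Tr(PH)|^2 .
\label{quad}
\ee
In particular, $\VV(H)\ge\|H\|_2$.
\\
{\it Proof.} The right-hand side is the square of a Hilbert space norm.
The case $n=0$ is trivial. Equip the operators on the last $n-1$ qubits
with this norm. By induction and Eq.~(\ref{rec}), $\VV(H)\ge\Pi(h)$.
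Moreover, $w|h(\eins)|^2+t\Lambda$ equals the right-hand side of
Eq.~(\ref{quad}). The last claim is the case $w=t=1/2$, which
Eq.~(\ref{base}) allows. \qed

\medskip\noindent
{\bf Theorem 1.} Every pure $n$-qubit state whose one-qubit reduced
states are maximally mixed satisfies $\VV(\psi)\ge e^{n/2000}$.
\\
{\it Proof.} Combine Eqs.~(\ref{base}) and (\ref{full}) with weights $0.92$
and $0.08$. Then Lemma 4 applies with $w=0.46$ and $t=0.5148$. The numbers
$2^{-n}\bra\psi P\ket\psi^2$ form a probability distribution. Under it, the
$i$th factor of $P$ is $\eins$ with probability
$\frac12\Tr\psi_i^2=\frac14$, because qubit $i$ and its complement have the
same purity. Jensen's inequality gives
$\VV(\psi)^2\ge(16wt^3)^{n/4}$, and $16wt^3>1.0041>e^{1/250}$. \qed

\medskip
This argument needs $Q$ close to $1$. For smaller $Q$ we use the gain of
Lemma 3 on a set of weakly correlated qubits, and Lemma 4 on all the
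others.

We use round brackets for kets and bras in $\MM$. Let $\KK$ be the closed
convex hull of the operators
\be
L=\sum_j|F_j)(u_j|
\label{gen}
\ee
on $\MM$, where $(F_j)$ is a branching and $\|u_j\|_2\le1$. For every
operator $h$ on $\MM$,
\be
\sup_{L\in\KK}\mathrm{Re}\Tr(hL)=\Pi(h).
\label{support}
\ee
By Eq.~(\ref{base}) and the separation theorem, $\KK$ contains all $L$ with
$\|L\|_2\le1$.

For qubit states $\rho,\rho'$, the map $\Gamma:F\mapsto\rho'F\rho$ is a
density operator on $\MM$. We define
\be
g(\rho,\rho'):=\sup_L\ \tfrac12\Tr\big[\Gamma(\ln LL^\dagger-\ln\Gamma)\big],
\label{g}
\ee
where $L$ runs over the invertible elements of $\KK$.

\medskip\noindent
{\bf Lemma 5.} The function $g$ is lower semicontinuous and nonnegative.
It is positive in both cases of Lemma 3.
\\
{\it Proof.} It is a supremum of continuous functions. Taking
$L=[(1-\epsilon)\Gamma+\epsilon\eins/4]^{1/2}$ with $\epsilon\to0$ shows
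$g\ge0$. Note that the map $h$ of Lemma 3 is $\sqrt\Gamma$.

In case (ii), $\Gamma$ is invertible. By Eq.~(\ref{support}) there is
$L_1\in\KK$ with $\mathrm{Re}\Tr(\sqrt\Gamma L_1)=1+b$ and $b>0$. Take
$L=(1-\epsilon)\sqrt\Gamma+\epsilon L_1$. Then
$LL^\dagger=\Gamma+\epsilon\Delta+O(\epsilon^2)$ with $\Tr\Delta=2b$. The
quantity in Eq.~(\ref{g}) is therefore $\epsilon b+O(\epsilon^2)$.

In case (i), $\Gamma=|G)(G|$ for a unit vector $G$. There are a branching
and phases such that $G_1=\sum_je^{i\theta_j}F_j$ satisfies $(G|G_1)=1+b$
with $b>0$. Write $(1-\epsilon)G+\epsilon G_1=\nu u$ with $\nu>0$ and
$\|u\|_2=1$. Then $\nu\ge1+\epsilon b$ and $|(G|u)|^2=1-O(\epsilon^2)$.
Both $|G)(u|$ and $|G_1)(u|$ lie in $\KK$. By convexity, so does
\[
L=(1-\epsilon^2)\,\nu\,|u)(u|+\tfrac12\epsilon^2\big[\eins-|u)(u|\big].
\]
For this $L$ the quantity in Eq.~(\ref{g}) is at least
$\epsilon b-O(\epsilon^2\ln\frac1\epsilon)$. In both cases a small
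$\epsilon$ gives a positive value. \qed

\medskip
Let $I_A(\phi):=\sum_{i\in A}S(\phi_i)-S(\phi_A)$ be the total correlation
within a set $A$ of qubits.

\medskip\noindent
{\bf Lemma 6.} For pure states $\phi,\chi$ and any set $A$,
\be
\ln\VV(\ket\phi\bra\chi)\ge\sum_{i\in A}g(\phi_i,\chi_i)
-\frac{I_A(\phi)+I_A(\chi)}{2}.
\label{tensor}
\ee
{\it Proof.} For operators $F$ on $A$ let
$h_A(F)=\Tr_A[(F\otimes\eins)\ket\phi\bra\chi]$. For each $i\in A$ take
$L_i$ of the form (\ref{gen}), with branching $(F^{(i)}_j)$, and let
$L=\bigotimes_iL_i$. Apply Eq.~(\ref{rec}) to the qubits of $A$, and
$\VV\ge\|\cdot\|_2$ to the rest. This gives
\[
\VV(\ket\phi\bra\chi)\ge\sum_{(j_i)}
\Big\|h_A\Big(\bigotimes_{i\in A}F^{(i)}_{j_i}\Big)\Big\|_2
\ge\|h_AL\|_1 .
\]
The last step is the triangle inequality for a sum of rank-one maps.
Since $\|h_AL\|_1$ is convex and continuous in each $L_i$, the bound
$\VV\ge\|h_AL\|_1$ holds for all $L_i\in\KK$. Let them be invertible, and
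put $N=LL^\dagger$.

We have $\|h_A(F)\|_2^2=\Tr(F^\dagger\chi_AF\phi_A)$. Hence
$\Gamma_A:=h_A^\dagger h_A$ is the map $F\mapsto\chi_AF\phi_A$, that is, the
density operator $\chi_A\otimes\phi_A^T$. By polar decomposition,
\[
\|h_AL\|_1=\|\sqrt{\Gamma_A}\sqrt N\|_1\ge\Tr(\sqrt{\Gamma_A}\sqrt N).
\]
Expand the trace in the two eigenbases. Jensen's inequality then gives
\[
\ln\Tr(\sqrt{\Gamma_A}\sqrt N)\ge
\tfrac12\Tr[\Gamma_A(\ln N-\ln\Gamma_A)].
\]
Here $\ln N$ is a sum of one-site terms, the marginal of $\Gamma_A$ at site
$i$ is $\chi_i\otimes\phi_i^T$, and $S(\Gamma_A)=S(\phi_A)+S(\chi_A)$.
Optimizing each $L_i$ yields Eq.~(\ref{tensor}). \qed

\section{Proving that the violation is exponential}

Lemma 6 is useful only if $A$ is weakly correlated. We achieve this by
first measuring a much smaller set of qubits. Removing correlations by
conditioning is known as pinning or correlation rounding \cite{pinning}.
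We need a version which controls the quantum mutual information $I(i:T)$
between a qubit and a large set $T$. We obtain it from the pretty good
measurement, which is known to perform well on many questions at once
\cite{PGM}. Below, a {\it rank-one measurement} is a measurement with
finitely many effects, all of rank one. It may act jointly on several
qubits.

\medskip\noindent
{\bf Lemma 7.} For every $\delta>0$ there is $\kappa>0$ with the following
property. For every pure state $\phi$ and every set $T$ of its qubits,
some rank-one measurement on $T$ leaves the other qubits in states
$\phi^z$ such that, for all $i\notin T$,
\be
I(i:T)_\phi\le\delta+\kappa\big[\tau(\phi_i)-\E_z\tau(\phi^z_i)\big].
\ee
{\it Proof.} Let $\Delta_i=\|\phi_{iT}-\phi_i\otimes\phi_T\|_1$. The
Alicki-Fannes inequality \cite{AF} gives
$I(i:T)\le[4\Delta_i+2H_2(\Delta_i)]\ln2$ for $\Delta_i\le1$, where $H_2$ is
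the binary entropy in bits. Also $I(i:T)\le2\ln2$. So for some $\kappa$
depending only on $\delta$,
\be
I(i:T)\le\delta+\kappa\Delta_i^4/81 .
\label{AF}
\ee

Write $\ket\phi=\sum_k\sqrt{s_k}\ket k\ket{k'}$ in Schmidt form, with
$\ket k$ on $T$. Let $\omega$ be the reduced state outside $T$. For a Pauli
matrix $\sigma$ on qubit $i$, put $\tilde\sigma=\sigma-\langle\sigma\rangle$
and $J_\sigma=\Tr_i(\tilde\sigma\phi_{iT})$. Then
$\phi_{iT}-\phi_i\otimes\phi_T=\frac12\sum_\sigma\sigma\otimes J_\sigma$.
In the Schmidt bases, $J_\sigma$ is the transpose of
$\sqrt\omega\tilde\sigma\sqrt\omega$. Hence one of the three operators
$\tilde\sigma$, which we call $O_i$, satisfies
\be
\Delta_i/3\le\|\sqrt\omega O_i\sqrt\omega\|_1
\le\|\omega^{1/4}O_i\omega^{1/4}\|_2 .
\label{holder}
\ee
The second step is H\"older's inequality.

The $O_i$ have a common eigenbasis $\ket z$, with eigenvalues $o_i(z)$.
Measure $T$ with the effects $\ket{\hat z}\bra{\hat z}$, where
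$\ket{\hat z}=\sum_k\langle z|k'\rangle\ket k$, completed on the kernel of
$\phi_T$. Outcome $z$ leaves the unnormalized state $\sqrt\omega\ket z$. Let
$x_i(z)$ be the mean of $O_i$ in $\phi^z$. By Eq.~(\ref{holder}),
\[
\E_z[x_io_i]=\Tr(O_i\sqrt\omega O_i\sqrt\omega)\ge\Delta_i^2/9 .
\]
Since $\E_zo_i^2=\Tr(\omega O_i^2)\le1$, we get
$\E_zx_i^2\ge\Delta_i^4/81$. The shift of the Bloch vector of qubit $i$ has
mean zero, and $x_i$ is one of its components. Therefore
$\tau(\phi_i)-\E_z\tau(\phi_i^z)\ge\E_zx_i^2$. Now use Eq.~(\ref{AF}). \qed

\medskip
We come to the main result. The joint measurements occur only in its
proof; the Bell test itself uses single-qubit spin measurements.

\medskip\noindent
{\bf Theorem 2.} For every $0<q\le1$ there are $c>0$ and a finite set $M$
of directions such that, for every $n$ and every pure $n$-qubit state with
$Q(\psi)\ge q$,
\be
\VV_M(\psi)\ge e^{cn}.
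\ee
{\it Proof.} {\it Step 1: constants.} There is $\gamma>0$ such that, for all
qubit states $\rho,\rho'$,
\begin{eqnarray}
&&\tfrac12g(\rho,\rho')+\tfrac14g(\rho,\rho)+\tfrac14g(\rho',\rho')
\nonumber\\
&&\qquad\ge\gamma\,(1-\vec r_\rho\cdot\vec r_{\rho'}-q/2).
\label{gamma}
\end{eqnarray}
Indeed, by Lemma 5 the left-hand side is nonnegative and lower
semicontinuous, and it is positive unless $\rho=\rho'$ is pure. So it has a
positive minimum on the compact set where the bracket is nonnegative.

Put $\delta=\gamma q/16$ and take $\kappa$ from Lemma 7. Define
\[
\zeta=\frac{\delta}{2\kappa},\quad
D=\Big\lceil\frac2\delta\Big\rceil,\quad
K=\Big\lceil\frac2\zeta\Big\rceil,\quad
\epsilon=\frac{q}{4(D+1)^K}.
\]
These constants depend only on $q$. Assume for now that $\epsilon n\ge1$.

{\it Step 2: choice of a scale.} A rank-one measurement on a set $R$ leaves
the other qubits in pure states $\phi^\alpha$. Let $f(r)\in[0,1]$ be the
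infimum of
\be
\frac1n\,\E_\alpha\sum_{i\notin R}\tau(\phi_i^\alpha)
\label{pot}
\ee
over all such measurements with $|R|\le r$. The function $f$ is
nonincreasing. Let $r_k=\lfloor\epsilon n\rfloor(D+1)^k$, so that
$r_K\le qn/4$. For some $k<K$ we have $f(r_k)-f(r_{k+1})\le\zeta/2$. Put
$r=r_k$ and $m=Dr$. Fix a set $R$ with $|R|\le r$ and a measurement on it
for which the quantity (\ref{pot}) is at most $f(r+m)+\zeta$.

{\it Step 3: weak correlations.} Let $T$ be disjoint from $R$, with
$|T|\le m$. After outcome $\alpha$, apply the measurement of Lemma 7 for
$\phi^\alpha$ and $T$. Together they form a rank-one measurement on
$R\cup T$, so the quantity (\ref{pot}) decreases by at most $\zeta$. At
least $n/2$ qubits lie outside $R\cup T$. For a uniformly random one of
them, Lemma 7 therefore gives
\[
\E_{\alpha,i}\,I(i:T)_{\phi^\alpha}\le\delta+2\kappa\zeta=2\delta .
\]
Draw $A=\{i_1,\dots,i_m\}$ uniformly and without replacement from the qubits
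outside $R$, independently of the outcomes. The chain rule
$I_A=\sum_lI(i_l:i_1\dots i_{l-1})$ yields
\be
\E\,I_A(\phi^\alpha)\le2\delta m .
\label{weak}
\ee

{\it Step 4: gain.} Let $\beta$ equal $\alpha$ with probability $1/2$, and
let it be an independent outcome otherwise. For $i\notin R$ we have
$\E\phi_i^\alpha=\psi_i$. Averaging Eq.~(\ref{gamma}) over two independent
outcomes thus gives
\[
\E\,g(\phi_i^\alpha,\phi_i^\beta)\ge\gamma[\tau(\psi_i)-q/2].
\]
The average of $\tau(\psi_i)$ outside $R$ is at least $3q/4$. Hence Lemma 6
and Eq.~(\ref{weak}) imply
\be
\E\ln\VV(\ket{\phi^\alpha}\bra{\phi^\beta})\ge4\delta m-2\delta m\ge4r .
\label{gain}
\ee

{\it Step 5: cost of the set $R$.} Write the effects as
$w_\alpha\ket{u_\alpha}\bra{u_\alpha}$ with unit vectors $u_\alpha$, and write
$\langle u_\alpha|\psi\rangle=\sqrt{p_\alpha}\ket{\phi^\alpha}$. Outcome
$\alpha$ has probability $w_\alpha p_\alpha$, and
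$\sum_\alpha w_\alpha=2^{|R|}$. By Jensen's inequality,
$\E\ln(1/p_\alpha)\le r\ln2$.

Expand $\ket{u_\beta}\bra{u_\alpha}$ in products of Pauli matrices. By the
Cauchy-Schwarz inequality, the moduli of the coefficients add up to at most
$2^{r/2}$. So this is a Bell expression on $R$ with $\CC\le2^{r/2}$.
Multiplying it by expressions on the other qubits shows that
\[
\VV(\psi)\ge2^{-r/2}\sqrt{p_\alpha p_\beta}\;
\VV(\ket{\phi^\alpha}\bra{\phi^\beta})
\]
for all outcomes $\alpha,\beta$. Take logarithms, average, and use
Eq.~(\ref{gain}):
\[
\ln\VV(\psi)\ge4r-\tfrac32r\ln2\ge2\lfloor\epsilon n\rfloor\ge\epsilon n .
\]

{\it Step 6: small $n$ and finitely many settings.} If $\epsilon n<1$, pick
a qubit $i$ with $\tau(\psi_i)\ge q$. Lemma 6 with $A=\{i\}$ and
Eq.~(\ref{gamma}) give $\ln\VV(\psi)\ge\gamma q/2$. Thus
$\VV(\psi)\ge e^{2cn}$ for all $n$, where $2c=\epsilon\min\{1,\gamma q/2\}$.
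Finally, apply Lemma 1(b) with $\eta=e^{-c}$ and a finite set $M$. \qed

\medskip
The hypothesis is easy to check. A weighted graph state with phases
$\varphi_{ij}$ has $\tau(\psi_i)=1-\prod_j\cos^2(\varphi_{ij}/2)$. It is
therefore enough that a fixed fraction of the vertices have an edge whose
phase stays away from $0$ modulo $2\pi$. A Dicke state with $xn$ excitations
has $Q=4x(1-x)$. Any sequence of translation invariant pure states qualifies
if its one-site reduced states converge to a mixed state.

The violation also tolerates noise. Mixing $\psi$ with white noise leaves a
violation as long as the weight of $\psi$ exceeds $2e^{-cn}$. If instead
each qubit is depolarized with probability $p$, replace $\eins$ by
$(1-p)\eins$ in the Bell expression, as in the proof of Lemma 1(b). The
violation is then at least $[(1-p)e^c]^n$. It remains exponential below a
noise rate that depends only on $q$.

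\section{Proving that the condition is necessary}

A state with small $Q$ can have an exponential violation because of a GHZ
component of small weight. The next theorem shows that such a violation is
never stable.

\medskip\noindent
{\bf Theorem 3.} For a sequence of pure $n$-qubit states $\psi^{(n)}$, the
following are equivalent.

(a) $\liminf_nQ(\psi^{(n)})>0$.

(b) There are $\epsilon,c>0$ such that, for all large $n$, every pure state
$\phi$ within trace distance $\epsilon$ of $\psi^{(n)}$ has
$\VV(\phi)\ge e^{cn}$.
\\
{\it Proof.} A change by $\epsilon$ in trace distance changes $Q$ by at most
$4\epsilon$. So (a) implies (b) by Theorem 2.

Conversely, product states have $\VV=1$, so let $0<Q=Q(\psi)\le1/4$. Choose
local bases in which $\ket0$ is the leading eigenvector of each $\psi_i$.
The mean number of ones is then at most $nQ/2$. Let $\phi$ be the normalized
projection of $\psi$ onto the strings with at most $n\sqrt Q$ ones. By
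Markov's inequality, its trace distance from $\psi$ is at most $Q^{1/4}$.

The operator $\ket0\bra1=(X+iY)/2$ is a combination of four pure states with
coefficients of modulus $1/2$. Hence $\VV(\ket x\bra y)\le4^{n\sqrt Q}$ for
any two of these strings. There are at most $2^{nH_2(\sqrt Q)}$ of them, so
the Cauchy-Schwarz inequality gives
\be
\VV(\phi)\le2^{n[H_2(\sqrt Q)+2\sqrt Q]}.
\ee
If $Q\to0$ along a subsequence, this contradicts (b). \qed

\section{Two-setting inequalities for graph states}

Theorem 2 uses a fixed but large number of settings. As a complement, we
show that for graph states the second branching of Eq.~(\ref{elem}) can be
used with only two settings per qubit. Recall that the stabilizer of a
graph state is generated by the operators $X^{(k)}\prod_lZ^{(l)}$, where $l$
runs over the neighbors of $k$. Its elements are signed Pauli strings, and
all other Pauli strings have mean zero.

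\medskip\noindent
{\bf Theorem 4.} Every graph state on $n$ vertices, none of them isolated,
violates a two-setting Bell inequality by a factor of at least
$[(2+\sqrt2)/3]^{n/2}>1.066^n$.
\\
{\it Proof.} Let $A$ be a maximal set of qubits on which the stabilizer
shows all Pauli strings, and let $d=|A|$. The elements which are trivial on
$A$ form a subgroup of size $2^e$, with $e=n-2d$. By maximality, their
letters at any other qubit $k$ lie in a set $\{\eins,P_k\}$ with
$P_k\in\{X,Y,Z\}$. The subgroup is thus a binary linear code. Let $B$ be an
information set of this code, and let $C$ consist of the remaining $d$
qubits. A stabilizer element is determined by its letters on $A\cup B$.

Fix a string $x$ on $A$. The letters at the qubits $k\in B$ then vary
independently, each over $\{\eins,P_k\}$ or over the other two letters. In
the second case call $k$ active, and let $e(x)$ count the active qubits.
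Activity of $k$ is described by a character of $x$. This character is
nontrivial, because $k$ is not isolated. Its mean over $\{X,Y,Z\}^A$ is
$(-1/3)^j$ for some $j\ge1$. Hence $\E_xe(x)\ge4e/9$.

Assign a pair $\{P',P''\}\subset\{X,Y,Z\}$ to each qubit. On $B$ take the
pair without $P_k$. On $A$ and $C$ choose the pairs independently and
uniformly. On $A\cup B$ measure $(P'\pm P'')/\sqrt2$. On $C$ measure
$(P'+P'')/\sqrt2$ and the third Pauli matrix.

Let $\BB$ contain one term for each stabilizer element whose letters on $A$
lie in the assigned pairs and whose letters on $B$ differ from $P_k$. The
term keeps the sign of the element. On $A\cup B$, each letter $P'$ or $P''$
is divided by $\sqrt2$, which makes it the half sum or half difference of
the two settings. On $C$, both letters are replaced by $(P'+P'')/\sqrt2$. In
a deterministic model exactly one term is nonzero, so $\CC(\BB)=1$.

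In the graph state, each modified letter contributes a factor $1/\sqrt2$ to
the mean of its term. On average, a qubit of $C$ therefore contributes at
least $(1+\sqrt2)/3$. There are $2^d$ admissible strings $x$, with
$2^{e(x)}$ terms each. Averaging over the pairs gives
\[
\E\langle\BB\rangle\ge\Big(\frac{2+\sqrt2}{3}\Big)^{d}\E_x2^{e(x)/2}
\ge\Big(\frac{2+\sqrt2}{3}\Big)^{d}2^{2e/9}.
\]
Since $2^{4/9}>(2+\sqrt2)/3$ and $d+e/2=n/2$, some choice of the pairs
attains the claimed bound. \qed

\section{Comparison with existing Bell inequalities}

For an arbitrary nontrivial graph, Ref.~\cite{TGB} guarantees a factor of
two. Its exponential bounds come from products of Mermin inequalities on
mutually nonadjacent stars, and so they depend on the shape of the graph.
Theorem 4 removes this dependence. Theorems 1 and 2 remove the stabilizer
altogether.

For particular families, the known rates are much larger than our general
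ones. Examples are $2^{(n-1)/2}$ for GHZ states \cite{MABK} and $2^{n/3}$ for
linear cluster states \cite{GC}; see also Refs.~\cite{Zhao,GBG}. We do not
improve these rates. Unlike in Ref.~\cite{TGB}, the given state need not be
the one that violates our inequality most strongly.

The results of Ref.~\cite{Gisin} apply to all entangled pure states, but
give no growth with $n$. Theorem 2 is an exponential version of them for
qubits. The closest method is that of Ref.~\cite{LPZB}, which iterates the
CHSH step and obtains conditions in terms of sums of squared correlations.
In our estimates, the two elementary branchings give only
$\VV(H)\ge\|H\|_2$, which equals $1$ for a pure state. The growth comes from
the gains in Lemmas 2 and 3.

Finally, typical pure states violate two-setting full correlation
inequalities only weakly \cite{DO}. They have $Q$ close to $1$. By Theorem 2,
they violate exponentially once a fixed larger number of settings and
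correlations of all orders are allowed.

\section{Conclusion}

A sequence of pure multi-qubit states violates local realism by an
exponential factor, stably under small perturbations, exactly when its
Meyer-Wallach measure stays away from zero. A fixed finite set of spin
measurements suffices. The constant $c$ in Theorem 2 comes from a
compactness argument and a pigeonhole argument, and it is very small. Its
true dependence on $q$ remains open. It is also open whether two settings
suffice for all such states, and whether the theorem extends to higher
local dimensions.

\begin{thebibliography}{99}

\bibitem{Bell} J.S. Bell, Physics {\bf 1}, 195 (1964).

\bibitem{Gisin} N. Gisin, Phys. Lett. A {\bf 154}, 201 (1991);
S. Popescu and D. Rohrlich, Phys. Lett. A {\bf 166}, 293 (1992);
S. Yu, Q. Chen, C. Zhang, C.H. Lai, and C.H. Oh, Phys. Rev. Lett.
{\bf 109}, 120402 (2012);
M. Gachechiladze and O. G\"uhne, Phys. Lett. A {\bf 381}, 1281 (2017).

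\bibitem{MABK} N.D. Mermin, Phys. Rev. Lett. {\bf 65}, 1838 (1990);
M. Ardehali, Phys. Rev. A {\bf 46}, 5375 (1992);
A.V. Belinskii and D.N. Klyshko, Phys. Usp. {\bf 36}, 653 (1993).

\bibitem{early} V. Scarani, A. Ac\'{\i}n, E. Schenck, and M. Aspelmeyer,
Phys. Rev. A {\bf 71}, 042325 (2005);
O. G\"uhne, G. T\'oth, P. Hyllus, and H.J. Briegel, Phys. Rev. Lett.
{\bf 95}, 120405 (2005).

\bibitem{TGB} G. T\'oth, O. G\"uhne, and H.J. Briegel, Phys. Rev. A
{\bf 73}, 022303 (2006), quant-ph/0510007.

\bibitem{GC} O. G\"uhne and A. Cabello, Phys. Rev. A {\bf 77}, 032108
(2008); A. Cabello, O. G\"uhne, and D. Rodr\'{\i}guez, Phys. Rev. A
{\bf 77}, 062106 (2008).

\bibitem{Zhao} W. Zhao, H.W.S. Liew, W.W. Ho, C. Liu, and
V.B. Bulchandani, arXiv:2512.16654.

\bibitem{GBG} M. Gachechiladze, C. Budroni, and O. G\"uhne, Phys. Rev.
Lett. {\bf 116}, 070401 (2016).

\bibitem{BGC} J.L. B\"onsel, O. G\"uhne, and A. Cabello, arXiv:2406.07659.

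\bibitem{MW} D.A. Meyer and N.R. Wallach, J. Math. Phys. {\bf 43}, 4273
(2002); G.K. Brennen, Quantum Inf. Comput. {\bf 3}, 619 (2003).

\bibitem{LPZB} W. Laskowski, T. Paterek, M. \.Zukowski, and
{\v C}. Brukner, Phys. Rev. Lett. {\bf 93}, 200401 (2004).

\bibitem{DJT} J. Diestel, H. Jarchow, and A. Tonge, {\it Absolutely
Summing Operators} (Cambridge University Press, 1995).

\bibitem{DBV} P. Divi\'anszky, E. Bene, and T. V\'ertesi, Phys. Rev. A
{\bf 96}, 012113 (2017), arXiv:1707.04719. Sec.~III\,C there gives a
$90\times90$ matrix with ratio $1.4359$.

\bibitem{HHH} R. Horodecki, P. Horodecki, and M. Horodecki, Phys. Lett. A
{\bf 200}, 340 (1995).

\bibitem{Vertesi} T. V\'ertesi, Phys. Rev. A {\bf 78}, 032112 (2008). For
its continuum limit see B. Hua, M. Li, T. Zhang, C. Zhou, X. Li-Jost, and
S.-M. Fei, arXiv:1501.05507.

\bibitem{pinning} A. Montanari, Eur. Trans. Telecommun. {\bf 19}, 385
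(2008); P. Raghavendra and N. Tan, in Proc. SODA 2012, p. 373;
F.G.S.L. Brand\~ao and A.W. Harrow, Commun. Math. Phys. {\bf 342}, 47
(2016).

\bibitem{PGM} P. Hausladen and W.K. Wootters, J. Mod. Opt. {\bf 41}, 2385
(1994); H. Barnum and E. Knill, J. Math. Phys. {\bf 43}, 2097 (2002);
H.-H. Lin and R. de Wolf, {\it Getting almost all the bits from a quantum
random access code}, preprint (2025).

\bibitem{AF} R. Alicki and M. Fannes, J. Phys. A {\bf 37}, L55 (2004).

\bibitem{DO} R.C. Drumond and R.I. Oliveira, arXiv:1209.1755.

\end{thebibliography}
\end{document}
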